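\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\rbar}{\bar{\rho}}
\newcommand{\gb}{\bar{\mathfrak g}}
\newcommand{\wh}{\widehat}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
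\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Optimal quantitative level lowering]{Optimal quantitative level lowering for Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rbar:\Gamma_F\to G(k)$ be a mod $p$ Galois representation with large image, equipped with smooth balanced local conditions whose Selmer group has dimension $n\geq1$. Fakhruddin, Khare and Ramakrishna constructed a lift of $\rbar$, ramified at either $n+1$ or $n+3$ new primes, with a triangular system of level lowering congruences modulo some power of $p$. We show that $n+1$ primes, the least possible number, always suffice, that each prime can be removed on its own, and we determine which powers of $p$ occur. With $n+2$ primes, a number that is again optimal, every lowered lift can be made ramified at all the remaining primes. Finally, we show that Wiles's numerical coincidence, which motivated the construction, can be achieved if and only if the initial deformation ring has dimension one.
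\end{abstract}
\maketitle

\section{Introduction}

When a $p$-adic Galois representation is ramified at a prime $q$ but is unramified there modulo $p^d$, one would like to explain this by a congruence with a representation of lower level. For modular forms and $d=1$ such congruences are provided by Ribet \cite{Ribet}. Fakhruddin, Khare and Ramakrishna \cite{FKR} showed that Galois cohomology alone produces them, for general reductive groups and number fields, if one is free to choose the $p$-adic representation among the lifts of a given residual one. In this paper we find the optimal form of their theorem.

\subsection{Our results}
We begin with the classical case.

\begin{thmalph}[see \S\ref{sec:proof}]\label{thm:A}
Let $p\geq5$ and let $\rbar:\Gamma_\Q\to GL_2(\F_p)$ be surjective, modular and finite flat at $p$, with cyclotomic determinant and square-free conductor $N(\rbar)$. Suppose that its minimal Selmer group has dimension $n\geq1$. Let $m\geq n+1$ and let $1=d_1=\dots=d_{n+1}\leq\dots\leq d_m$ be integers. Then there are primes $q_1,\dots,q_m$ and a weight two newform $f$ of level $N(\rbar)q_1\cdots q_m$, with $\rho_f:\Gamma_\Q\to GL_2(\Z_p)$ lifting $\rbar$, such that for every $i$:
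\begin{itemize}
\item the image of inertia at $q_i$ is conjugate to $\bigl(\begin{smallmatrix}1&p^{d_i}\Z_p\\0&1\end{smallmatrix}\bigr)$;
\item there is a weight two newform $f_i$ of level exactly $N(\rbar)q_1\cdots q_m/q_i$ with $\rho_{f_i}\equiv\rho_f$ mod $p^{d_i}$.
\end{itemize}
\end{thmalph}

In general we work under the hypotheses of \cite{FKR}, recalled in Assumption \ref{ass}. Thus $\rbar:\Gamma_S\to G(k)$ has large image, $p$ is large, and we are given smooth local conditions at $S$ whose Selmer and dual Selmer groups have the same dimension $n$. Let $R_S$ be the resulting deformation ring over $W=W(k)$. A finite set $Q$ of nice primes (\S\ref{sec:nice}) is \emph{auxiliary} if imposing the special (Steinberg) condition at $Q$ kills the Selmer group. There is then a unique deformation $\rho^Q:\Gamma_{S\cup Q}\to G(W)$ satisfying all the local conditions. Its \emph{depth} $d_q$ at $q\in Q$ is the supremum of the $e$ for which $\rho^Q$ mod $p^e$ is unramified at $q$.

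For $n\geq1$, the main theorem of \cite{FKR} gives an ordered auxiliary set $Q=\{q_1,\dots,q_m\}$ with $m\in\{n+1,n+3\}$, all of whose depths equal some integer $d$. For each $i$ it also gives an auxiliary set $Q_i\subset Q$, containing $q_1,\dots,q_{i-1}$ but not $q_i$, with $\rho^{Q_i}\equiv\rho^Q$ mod $p^d$. The proof does not decide which value of $m$ occurs, and $Q_i$ may omit other primes as well. Whether $\rho^{Q_i}$ can be made ramified at all of $Q_i$ is left open \cite[Remark 2.18]{FKR}.

Call a nonempty auxiliary set $Q$ a \emph{lowering set} if all its depths are finite and $Q\sm\{q\}$ is auxiliary for every $q\in Q$. By Lemma \ref{lem:cong}, $\rho^{Q\sm\{q\}}$ is then congruent to $\rho^Q$ and special at $q$ modulo $p^{d_q}$, and it has neither property modulo $p^{d_q+1}$. So a lowering set with equal depths satisfies the conclusion of \cite{FKR} for every ordering, with $Q_i=Q\sm\{q_i\}$.

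\begin{thmalph}[see \S\ref{sec:proof}]\label{thm:B}
Let $m,d\geq1$.
\begin{enumerate}
\item If $n\geq1$, there is a lowering set with $m$ elements and all depths equal to $d$ if and only if $m\geq n+1$ and $R_S$ has a point with values in $W/p^d$. (The last condition always holds for $d=1$.)
\item If $n\geq1$, let $\rho_d$ be any such point, let $m\geq n+1$, and let $d=d_1=\dots=d_{n+1}\leq\dots\leq d_m$ be any integers. There is a lowering set $Q$ with depths $d_1,\dots,d_m$ and $\rho^Q\equiv\rho_d$ mod $p^d$.
\item If $n=0$ and $m\geq3$, there is a lowering set $Q$ with $m$ elements and all depths equal to $d$, such that each $\rho^{Q\sm\{q\}}$ is ramified at every prime of $Q\sm\{q\}$.
\end{enumerate}
\end{thmalph}

The two conditions in (1) are necessary even for the weaker conclusion of \cite{FKR}. One can also remove any given number of primes at once (Corollary \ref{cor:several}). The ramification of the lowered lifts costs at most one more prime.

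\begin{thmalph}[see \S\ref{sec:ram}]\label{thm:C}
If $n\geq1$, there is a lowering set $Q$ with $n+2$ elements and equal depths such that each $\rho^{Q\sm\{q\}}$ is ramified at every prime of $Q\sm\{q\}$. For every $n\geq1$ there are examples in which no smaller lowering set has this ramification property.
\end{thmalph}

Our framework is the lifting method of Ramakrishna \cite{Ram}, extended to reductive groups by Patrikis \cite{Pat}. Ramification at all auxiliary primes was first forced in \cite{KR}. The method has also been developed for small residual images and for representations modulo $p^d$; see for example \cite{CP,FKP,NP}. As far as we know, these developments do not improve the system of congruences obtained in \cite{FKR}.

The proofs rest on ``linking numbers'' $\ell(q,q')\in k$ between nice primes. Those with $q\neq q'$ can be prescribed by a form of the limiting argument of Khare, Larsen and Ramakrishna \cite{KLR}, which is applied to three primes in \cite{FKR}. The numbers $\ell(q,q)$ are not known to obey any Chebotarev condition; they are akin to the spins of \cite{FIMR} (see \cite{FU}), and they are responsible for the alternative $m\in\{n+1,n+3\}$. Our main observation is that when $n\geq1$ their values do not matter. The relaxed Selmer group depends on the linking matrix only modulo a subspace, and this subspace contains matrices with arbitrary diagonal. This lets us prescribe the whole first order structure of $Q$ (Theorem \ref{thm:main}).

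\subsection{Motivation}
Let $R_{S\cup Q}$ be the deformation ring with no condition at $Q$, and let $\pi:R_{S\cup Q}\to W$ correspond to $\rho^Q$. Put $\Phi_Q=\ker\pi/(\ker\pi)^2$ and $\eta_Q=\pi(\Ann(\ker\pi))$. As explained in \cite[\S1.2]{FKR}, the level lowering congruences were meant as a step towards the numerical coincidence
\begin{equation}\label{eq:wiles}
\#\Phi_Q=\#(W/\eta_Q)
\end{equation}
of Wiles \cite{Wiles}, which was not reached there. We determine when it can be achieved.

\begin{thmalph}[see \S\ref{sec:wiles}]\label{thm:D}
If $\dim R_S=1$, the sets in Theorems \ref{thm:B} and \ref{thm:C} can be chosen so that $R_{S\cup Q}$ is a complete intersection of dimension one and \eqref{eq:wiles} holds. Otherwise \eqref{eq:wiles} fails for every auxiliary set with finite depths. Both cases occur.
\end{thmalph}

The negative half depends on a result of commutative algebra which answers Questions A.2 and A.3 of \cite{FKR}.

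We do not weaken the hypotheses on the image or on the local conditions, and we do not decide when $\dim R_S=1$. We also leave open the cases $n=0$, $m\leq2$, which require a prime with $\ell(q,q)\neq0$, and the question of which depth vectors occur when the least depth is attained at most $n$ times.

\smallskip
Theorems \ref{thm:A} and \ref{thm:B} are proved in \S\ref{sec:main}, Theorem \ref{thm:C} in \S\ref{sec:ram} and Theorem \ref{thm:D} in \S\ref{sec:wiles}. The commutative algebra is in Appendix \ref{sec:app}.

\subsection{Notation}
We write $\Gamma_L$ for the absolute Galois group of a field $L$. Throughout, $F$ is a number field, $\Gamma_X$ is the Galois group of its maximal extension unramified outside a set of places $X$, $\Gamma_v\supset I_v$ are decomposition and inertia groups, and $\kappa$ is the $p$-adic cyclotomic character. The field $k$ is finite of characteristic $p$, and $W_e=W/p^e$. A coefficient ring is a complete Noetherian local $W$-algebra with residue field $k$.

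The group $G$ is split connected reductive over $W$, with almost simple derived group. The Lie algebra of the derived group is denoted by $\mf g$ and is identified with that of $G^{\rm ad}$. We put $\wh G(R)=\ker(G(R)\to G(k))$, and likewise for other groups. All lifts of $\rbar$ have the same fixed projection to $G/G^{\rm der}$, unramified outside $S$, and equalities and congruences between lifts are up to $\wh G$-conjugacy. For a lift $\rho$ we write $\rho(\mf g)$ for the adjoint module. We put $\gb=\rbar(\mf g)$, and a star denotes the Tate dual. If $\mf a\subset R$ is an ideal of square zero and $h$ is a cocycle with values in $\rho(\mf g)\otimes\mf a$, then $\exp(h)\rho$ is the lift obtained by adjusting $\rho$ by $h$.

The principal submatrix of a matrix $N$ on a set of indices $U$ is $N[U]$, and $\one$ is a column vector of ones. References to \cite{FKR} follow the arXiv version.

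\section{Level lowering with the least number of primes}\label{sec:main}

After some local preliminaries we attach a matrix to every auxiliary set. Theorem \ref{thm:main} says that this matrix can be prescribed. The tools for its proof are developed in \S\ref{sec:link} and \S\ref{sec:generic}.

\begin{ass}\label{ass}
The finite set $S$ contains the places above $p$ and $\infty$, and $\rbar:\Gamma_S\to G(k)$ is continuous.
\begin{enumerate}
\item The image of $\rbar$ contains the image of $G^{\rm sc}(k)$, and $[F(\mu_p):F]=p-1$. If $h_G$ is the Coxeter number and $z_G$ is the order of the centre of $G^{\rm sc}$, then $p-1$ exceeds $8z_G$, and it exceeds $(2h_G-2)z_G$ or $(4h_G-4)z_G$ according as $z_G$ is even or odd.
\item For $v\in S$ we are given a smooth deformation condition $\mc D_v$ with tangent space $\mc N_v\subset H^1(\Gamma_v,\gb)$. The groups $\Sel=H^1_{\mc N}(\Gamma_S,\gb)$ and $\Sel^*=H^1_{\mc N^\perp}(\Gamma_S,\gb^*)$ have the same dimension $n$.
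\end{enumerate}
\end{ass}

\subsection{Nice primes}\label{sec:nice}
Let $K=F(\gb,\mu_p)$ and $K_\infty=K(\mu_{p^\infty})$. We use part (1) of the assumption only through the fact that $p\geq5$ is very good for $G$ and the following consequences \cite[Remark 2.2, Proposition 2.4, Lemmas 2.7 and 2.8]{FKR}.

\begin{enumerate}[(F1)]
\item The Lie algebra $\gb$ is simple. The $\F_p[\Gamma_F]$-modules $\gb$ and $\gb^*$ are nontrivial, irreducible and non-isomorphic, with endomorphism ring $k$.
\item There are $\sigma\in\Gal(K/F)$, a split maximal torus $T$ and a root $\alpha$ with the following properties. The element $\sigma$ acts on $\gb$ through some $\bar t\in T(k)$ on which no root is trivial; $\kappa(\sigma)\neq\pm1$ in $\F_p$; and $\alpha$ is the unique root whose value at $\bar t$ is $\kappa(\sigma)$.
\item Let $\rho$ be a lift of $\rbar$ to $W_e$. If $h_1,\dots,h_a\in H^1(\Gamma_F,\gb)$ and $\phi_1,\dots,\phi_b\in H^1(\Gamma_F,\gb^*)$ are linearly independent over $k$, then the homomorphism
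\[
(\Ad\rho,(h_i),(\phi_j)):\Gamma_{K_\infty}\longrightarrow\wh G^{\rm ad}(W_e)\times\gb^a\times(\gb^*)^b
\]
is surjective.
\end{enumerate}
In (F3) the passage from $K$ to $K_\infty$ is harmless, since by (F1) the target has no nontrivial quotient on which $\Gamma_F$ acts trivially. These facts also hold in the setting of Theorem \ref{thm:A} \cite[Remark 2.6, Example 2.19]{FKR}.

Let $E$ be the fixed field of $\sigma$ in $K$, and let $\Sigma\subset\Gamma_E$ be the set of lifts of $\sigma$. A prime $q\notin S$ of $F$ is \emph{nice} if its Frobenius class in $K/F$ contains $\sigma$. We always equip it with a prime of $E$ of degree one over $q$ whose Frobenius in $K/E$ is $\sigma$. Densities are computed among the primes of $E$, and the members of a finite set of nice primes are understood to be distinct as primes of $F$. Fix a generator $\zeta$ of $\Z_p(1)$. For each nice $q$ choose $\Gamma_q\subset\Gamma_E$, a Frobenius element $\sigma_q\in\Gamma_q\cap\Sigma$, and $\tau_q\in I_q$ with tame image $\zeta$.

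\subsection{Local computations}
Let $\mf t\subset\mf g$ be the Cartan subalgebra given by $T$. Fix a root homomorphism $u_\alpha$, with derivative $X_\alpha\in\mf g_\alpha$. Let $\lambda$ be the linear form on $\mf g$ which is $d\alpha$ on $\mf t$ and zero on the root spaces, and define $\lambda^*$ on the Tate dual by $\varphi(X_\alpha)=\lambda^*(\varphi)\zeta$. On $\gb$ and $\gb^*$ these forms are nonzero and $\Gamma_E$-invariant. For global classes $h$ and $\phi$ with values in $\gb$ and $\gb^*$ we therefore get homomorphisms $\Gamma_E\to k$,
\[
y(h,\gamma)=\lambda(h(\gamma)),\qquad y(\phi,\gamma)=\lambda^*(\phi(\gamma)),
\]
which do not depend on the choice of cocycles.

Let $\rho$ be a lift of $\rbar$ to a coefficient ring $R$, and let $\gamma\in\Sigma$. As $\Ad\bar t-1$ is invertible on the root spaces, successive approximation shows that $\rho(\gamma)$ is $\wh G(R)$-conjugate to a unique $t\in T(R)$, by an element unique up to $\wh T(R)$. Put
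\[
y(\rho,\gamma)=\alpha(t)\kappa(\gamma)^{-1}-1\in\mf m_R.
\]
This depends only on $\Ad\rho(\gamma)$ and $\kappa(\gamma)$, and it is invariant under conjugation of $\gamma$ by $\Gamma_E$. In all three cases we write $y_q(\cdot)=y(\cdot,\sigma_q)$, which also makes sense for objects defined only on $\Gamma_q$.

The next lemma is \cite[Lemma 3.5]{FKR} for a general coefficient ring.

\begin{lem}\label{lem:local}
Let $q$ be nice. Every lift $\rho:\Gamma_q\to G(R)$ is conjugate to one with $\rho(\sigma_q)=t\in T(R)$ and $\rho(\tau_q)=u_\alpha(x)$, where $x\in\mf m_R$. The only relation between $t$ and $x$ is $x\,y_q(\rho)=0$.
\end{lem}

\begin{proof}
A lift is given by the images of $\sigma_q$ and $\tau_q$, subject to $\sigma_q\tau_q\sigma_q^{-1}=\tau_q^{\kappa(\sigma_q)}$. Arrange that $\rho(\sigma_q)=t\in T(R)$. By induction we may suppose that $\rho(\tau_q)=u_\alpha(x)\exp(Z)$, where $Z\in\gb\otimes\mf a$ has no $\mf g_\alpha$-component and $\mf m_R\mf a=0$. The relation gives $(\Ad\bar t-\kappa(\sigma))Z=0$, so $Z=0$ by (F2). It then reads $\alpha(t)x=\kappa(\sigma_q)x$.
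\end{proof}

We call this a \emph{normal form} and write $x_q(\rho)=x$, which is well defined up to multiplication by $1+\mf m_R$. The lift is unramified if and only if $x_q(\rho)=0$. It is \emph{special} if $y_q(\rho)=0$. The special lifts form the smooth condition $\mc D_q$ of \cite{Ram,Pat,FKR}.

Suppose that $\rho$ is a lift to $W_e$ in normal form which is both unramified and special at $q$, for example $\rho=\rbar$. Then $\Gamma_q$ acts trivially on $\mf t$ and by $\kappa$ on $\mf g_\alpha$, and the other root spaces have no cohomology. So every $h\in H^1(\Gamma_q,\rho(\mf g))$ has a representative with $h(\sigma_q)\in\mf t$ and $h(\tau_q)=x_q(h)X_\alpha$, where $x_q(h)\in W_e$. The class is unramified if and only if $x_q(h)=0$. If $\phi\in H^1(\Gamma_q,\rho(\mf g)^*)$ is unramified, it is determined by $y_q(\phi)=\lambda^*(\phi(\sigma_q))$. With a suitable sign convention for the local pairings, local class field theory gives
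\begin{equation}\label{eq:pair}
\langle h,\phi\rangle_q=x_q(h)\,y_q(\phi)\qquad(\phi\text{ unramified}).
\end{equation}

Finally, if $\rho$ is any lift to $R$ and $h$ takes values in $\gb\otimes\mf a$ with $\mf m_R\mf a=0$, then for suitable normal forms
\begin{equation}\label{eq:var}
x_q(\exp(h)\rho)=x_q(\rho)+x_q(h),\qquad y(\exp(h)\rho,\gamma)=y(\rho,\gamma)+y(h,\gamma).
\end{equation}
Indeed, we may change $h$ by a coboundary so that its value at $\sigma_q$, respectively $\gamma$, lies in $\mf t\otimes\mf a$, and the formulas are then immediate. In particular the tangent space $\mc N_q$ of $\mc D_q$ is the kernel of $y_q$, and it has dimension $h^0(\Gamma_q,\gb)$.

\subsection{The matrix of an auxiliary set}
For a finite set $Q$ of nice primes put
\[
V_Q=\{h\in H^1(\Gamma_{S\cup Q},\gb): h|_{\Gamma_v}\in\mc N_v\text{ for all }v\in S\}.
\]
We have linear maps $x=(x_q)$ and $y=(y_q)$ from $V_Q$ to $k^Q$, and $\ker x=\Sel$. By definition $Q$ is auxiliary if $y$ is injective. This forces $|Q|\geq n$.

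Suppose that $Q$ is auxiliary. By the Greenberg--Wiles formula the corresponding dual Selmer group vanishes too. Hence the deformation ring $R_{S\cup Q}^{Q\text{-new}}$ for the conditions $\mc D_v$, $v\in S\cup Q$, is $W$, and by the Poitou--Tate sequence $y$ is bijective (see \cite[\S\S2.3--2.4]{FKR}). Define
\[
N_Q=x\circ y^{-1}:k^Q\longrightarrow k^Q.
\]

\begin{lem}\label{lem:cong}
Let $Q$ be auxiliary and let $U\subset Q$.
\begin{enumerate}
\item The set $Q\sm U$ is auxiliary if and only if $N_Q[U]$ is invertible.
\item In that case the following are equivalent for every $e\geq1$: $\rho^{Q\sm U}\equiv\rho^Q$ mod $p^e$; $\rho^Q$ mod $p^e$ is unramified at $U$; $\rho^{Q\sm U}$ mod $p^e$ is special at $U$.
\end{enumerate}
\end{lem}

\begin{proof}
The Selmer group for $Q\sm U$ consists of the $h\in V_Q$ such that $y(h)$ is supported on $U$ and $x(h)$ vanishes on $U$. This is isomorphic to $\ker N_Q[U]$. Part (2) holds because each of the two deformation problems has exactly one point over $W_e$.
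\end{proof}

\subsection{Main theorem}
Given integers $d_1,\dots,d_m$ and $\xi\in k^m$, let $\xi^{(e)}$ be the vector whose $i$th entry is $\xi_i$ if $d_i=e$ and $0$ otherwise.

\begin{thm}\label{thm:main}
Suppose that $n\geq1$. Let $1\leq d=d_1\leq\dots\leq d_m$, let $\rho_d$ be a $W_d$-point of $R_S$, let $\xi\in(k^\times)^m$, and let $N$ be an $m\times m$ matrix over $k$. Assume that
\begin{enumerate}[(a)]
\item $\ker N$ has dimension $n$ and lies in no coordinate hyperplane;
\item $\xi^{(d)}\in\im N$ if and only if $\rho_d$ lifts to a $W_{d+1}$-point of $R_S$;
\item $N[\{i+1,\dots,m\}]$ is invertible whenever $d_i<d_{i+1}$.
\end{enumerate}
Then there is an auxiliary set $Q=\{q_1,\dots,q_m\}$ such that $N_Q=N$, $\rho^Q\equiv\rho_d$ mod $p^d$, and
\[
x_{q_i}(\rho^Q)\equiv p^{d_i}\xi_i \pmod{p^{d_i+1}}\qquad(1\leq i\leq m).
\]
\end{thm}

\begin{rem}
The condition $\dim\ker N=n$ is clearly necessary. So is (b): the lifts of $\rho_d$ to $W_{d+1}$-points of $R_{S\cup Q}$ are the $\exp(p^dh)\rho^Q$ with $h\in V_Q$, and such a lift is unramified at $Q$ exactly when $\xi^{(d)}+x(h)=0$. For equal depths (c) is vacuous. In that case the theorem lists all pairs $(N,\xi)$ that arise from auxiliary sets in which no $y_q$ vanishes on $\Sel$.
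\end{rem}

\subsection{Linking numbers}\label{sec:link}
Here and in \S\ref{sec:generic} we allow $n=0$. Fix a $W_d$-point $\rho_d$ of $R_S$ and bases $\omega_1,\dots,\omega_n$ of $\Sel$ and $\psi_1,\dots,\psi_n$ of $\Sel^*$. By (F3) and Chebotarev's theorem there is a set $P=\{v_1,\dots,v_n\}$ of nice primes with
\[
y_{v_i}(\omega_j)=y_{v_i}(\psi_j)=\delta_{ij},\qquad y_{v_i}(\rho_d)=0.
\]
This set only provides coordinates; it will be disjoint from $Q$. If $h\in V_P$, global reciprocity applied to $h\cup\psi_l$ and \eqref{eq:pair} give $x_{v_l}(h)=0$. Hence $V_P=\Sel$. It follows that $P$ is auxiliary and that $\rho^P\equiv\rho_d$ mod $p^d$. Put
\[
o=\bigl(p^{-d}x_{v_l}(\rho^P)\bmod p\bigr)_l\in k^n.
\]
A lift of $\rho_d$ to a $W_{d+1}$-point of $R_S$ differs from $\rho^P$ by an element of $V_P=\Sel$. So such a lift exists if and only if $o=0$.

Let $q\notin P$ be nice. The Selmer and dual Selmer groups for $P$ vanish, so the Poitou--Tate sequence gives unique classes
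\[
f_q\in H^1(\Gamma_{S\cup P\cup\{q\}},\gb),\qquad\phi_q\in H^1(\Gamma_{S\cup P\cup\{q\}},\gb^*)
\]
with the following properties. At $v\in S\cup P$ they lie in $\mc N_v$ and $\mc N_v^\perp$ respectively; $x_q(f_q)=1$; and $\langle h,\phi_q\rangle_q=-y_q(h)$ for all unramified $h\in H^1(\Gamma_q,\gb)$. Define
\[
\ell(q,q')=y_q(f_{q'}).
\]
Reciprocity applied to $f_{q'}\cup\phi_q$ and to $f_q\cup\psi_l$ gives
\begin{equation}\label{eq:rec}
\ell(q,q')=y_{q'}(\phi_q)\quad(q\neq q'),\qquad x_{v_l}(f_q)=-y_q(\psi_l).
\end{equation}

Let $J_q\subset\Gamma_{K_\infty}$ be the closed normal subgroup of $\Gamma_F$ generated by $I_q$. Both $f_q$ and $\phi_q$ are ramified at $q$, so by (F1) the equivariant homomorphism
\begin{equation}\label{eq:onto}
(f_q,\phi_q):J_q\longrightarrow\gb\oplus\gb^*\quad\text{is surjective.}
\end{equation}

For $Q=\{q_1,\dots,q_m\}$ disjoint from $P$, form the matrices
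\begin{equation}\label{eq:ABM}
A=(y_{q_i}(\omega_l))_{i,l},\qquad B=(y_{q_i}(\psi_l))_{i,l},\qquad M=(\ell(q_i,q_j))_{i,j}.
\end{equation}
Since $V_P=\Sel$, every element of $V_{P\cup Q}$ is uniquely of the form $h(a,x)=\sum a_l\omega_l+\sum x_if_{q_i}$ with $a\in k^n$ and $x\in k^m$. For $h=h(a,x)$ we have
\begin{equation}\label{eq:coords}
x_{q_i}(h)=x_i,\qquad y_{q_i}(h)=(Aa+Mx)_i,\qquad x_{v_l}(h)=-(B^tx)_l.
\end{equation}
In particular $V_Q$ is the subspace $B^tx=0$.

\subsection{Generic sets of primes}\label{sec:generic}
Fix an integer $c\geq1$. Let $\mc G(Q)$ be the Galois group of the maximal pro-$p$ extension of $K$ unramified outside $S\cup P\cup Q$. It is finitely generated. Let $L(Q)$ be the fixed field of its $c$th iterated Frattini subgroup, a finite Galois extension of $F$. If $\rho:\Gamma_{S\cup P\cup Q}\to G(W)$ lifts $\rbar$, then $\Ad\rho$ and $\kappa$ modulo $p^{c+1}$ factor through $\Gal(L(Q)/F)$. So does any cocycle of $\Gamma_{S\cup P\cup Q}$ with values in $\rho(\mf g)/p^e$ or its Tate dual, provided that $2e-1\leq c$.

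For $\gamma\in\Sigma$, the nice primes $q$ with $\sigma_q$ conjugate to $\gamma$ in $\Gal(L(\emptyset)/E)$ have positive density. So there is $s(\gamma)\in k$ such that those with $\ell(q,q)=s(\gamma)$ have positive upper density. We choose $s(\gamma)$ to depend only on $\gamma|_{L(\emptyset)}$, and put
\[
\mc A(Q,\gamma)=\{q\notin P\cup Q\text{ nice}:\ \ell(q,q)=s(\gamma),\ \sigma_q\text{ is conjugate to }\gamma\text{ in }\Gal(L(Q)/E)\}.
\]
Call $Q$ \emph{generic} if $\mc A(Q,\gamma)$ has positive upper density for every $\gamma\in\Sigma$. The empty set is generic. The following is our version of the limiting argument of \cite{KLR}.

\begin{prop}\label{prop:generic}
If $Q$ is generic, then so is $Q\cup\{q\}$ for all but finitely many nice primes $q$.
\end{prop}

\begin{proof}
The kernel of $\mc G(Q\cup\{q\})\to\mc G(Q)$ is normally generated by at most $[K:F]$ procyclic inertia groups. So the number of generators of the pro-$p$ group $\mc G(Q\cup\{q\})$ is bounded independently of $q$. Hence the group $H_q=\Gal(L(Q\cup\{q\})/L(Q))$ has order at most some constant $C$. Moreover $H_q$ is the image of $J_q$, which acts trivially on $L(Q\cup\{q'\})$ for $q'\neq q$. The compositum of finitely many of these fields therefore has Galois group $\prod H_q$ over $L(Q)$.

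Suppose that there are infinitely many distinct primes $q_i$, and elements $\gamma_i\in\Sigma$, such that $\mc A(Q\cup\{q_i\},\gamma_i)$ has density zero. We may assume that all $\gamma_i$ agree on $L(Q)$, so that the $s(\gamma_i)$ are equal. Fix $j$. Outside a set of density zero, a prime of $\mc A(Q,\gamma_1)$ has Frobenius conjugate to $\gamma_1$ on $L(Q)$, but for no $i\leq j$ is it conjugate to $\gamma_i$ on $L(Q\cup\{q_i\})$. Among the extensions of $\gamma_1|_{L(Q)}$ to the compositum, the proportion that differ from $\gamma_i$ on $L(Q\cup\{q_i\})$ for all $i\leq j$ is at most $(1-1/C)^j$. By Chebotarev's theorem this bounds the upper density of $\mc A(Q,\gamma_1)$. Letting $j\to\infty$ gives a contradiction.
\end{proof}

We use the proposition through the following procedure. Let $\gamma_1,\dots,\gamma_m\in\Sigma$, and let $M$ be any $m\times m$ matrix with $M_{jj}=s(\gamma_j)$. Write $Q_{\leq i}=\{q_1,\dots,q_i\}$. For $i=1,\dots,m$ perform:

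\smallskip
\noindent\textbf{Step $i$.} Choose $q_i\in\mc A(Q_{\leq i-1},\gamma_i)$ such that $Q_{\leq i}$ is generic. Then, using \eqref{eq:onto}, multiply each $\gamma_j$ with $j>i$ by an element of $J_{q_i}$ so that $y(f_{q_i},\gamma_j)=M_{ji}$ and $y(\phi_{q_i},\gamma_j)=M_{ij}$.

\smallskip
Elements of $J_{q_i}$ act trivially on $L(Q_{\leq i-1})$, so Step $i$ changes neither $s(\gamma_j)$ nor anything arranged earlier. By \eqref{eq:rec}, the outcome is a generic set with linking matrix $M$.

\subsection{Proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $P$ and $o$ as in \S\ref{sec:link}, and any $c\geq d_m$.

\smallskip
\noindent\emph{Choice of the matrices.} Let $A$ be an $m\times n$ matrix whose columns form a basis of $\ker N$. By (a), no row of $A$ is zero. By (b), $\xi^{(d)}\in\im N$ if and only if $o=0$. So there is an $m\times n$ matrix $B$ with
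\[
\ker B^t=\im N,\qquad B^t\xi^{(d)}=o.
\]
Choose an $m\times m$ matrix $M^0$ with $NM^0x=x$ for all $x\in\im N$. By (F3) there are $\gamma_1,\dots,\gamma_m\in\Sigma$ with
\begin{equation}\label{eq:gamma}
y(\omega_l,\gamma_j)=A_{jl},\qquad y(\psi_l,\gamma_j)=B_{jl},\qquad y(\rho^P,\gamma_j)\equiv-p^d(M^0\xi^{(d)})_j\pmod{p^{d+1}}.
\end{equation}
We have no control over the numbers $s(\gamma_j)$. But the rows of $A$ are nonzero, so we can now choose an $n\times m$ matrix $C$, one column at a time, such that
\[
M=M^0+AC\quad\text{has diagonal entries }s(\gamma_1),\dots,s(\gamma_m).
\]
On the $m$-dimensional space $\mathbb V=\{(a,x):B^tx=0\}$ put $Y(a,x)=Aa+Mx$. As $NA=0$, we have
\begin{equation}\label{eq:NY}
N\,Y(a,x)=x\qquad\text{for }(a,x)\in\mathbb V.
\end{equation}
Since $A$ is injective, $Y:\mathbb V\to k^m$ is injective, and hence bijective.

We now perform Steps $1,\dots,m$, with an additional modification of the $\gamma_j$ described below. The resulting set $Q$ has $A$, $B$ and $M$ as its matrices \eqref{eq:ABM}. By \eqref{eq:coords} and \eqref{eq:NY}, it is auxiliary and $N_Q=N$. If $x$ is supported on $\{1,\dots,i\}$, then $h=h(a,x)$ is already defined after Step $i$. At that point $(Aa+Mx)_j$ equals $y_{q_j}(h)$ for $j\leq i$ and $y(h,\gamma_j)$ for $j>i$.

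\smallskip
\noindent\emph{Control of the depths.} Call $i$ a \emph{break} if $i=m$ or $d_i<d_{i+1}$. At a break, $Q_{\leq i}$ is auxiliary. Indeed, a Selmer class for it gives $(a,x)\in\mathbb V$ with $x_j=0$ for $j>i$ and $Y(a,x)_j=0$ for $j\leq i$, and then $Y(a,x)=0$ by (c) and \eqref{eq:NY}. Write $\rho^{(i)}$ for the corresponding lift. We show by induction that after Step $i$, for each break $i$, we have $\rho^{(i)}\equiv\rho_d$ mod $p^d$ and
\begin{equation}\label{eq:ind}
x_{q_j}(\rho^{(i)})\equiv p^{d_j}\xi_j\bmod p^{d_j+1}\quad(j\leq i),\qquad y(\rho^{(i)},\gamma_j)\equiv0\bmod p^{d_i+1}\quad(j>i).
\end{equation}
The case $i=m$ completes the proof.

At the first break take $h=h(-C\xi^{(d)},\xi^{(d)})$, for which $Aa+Mx=M^0\xi^{(d)}$. Consider $\exp(p^dh)\rho^P$ modulo $p^{d+1}$, and apply \eqref{eq:var}. This lift is unramified at $P$ because $B^t\xi^{(d)}=o$. By \eqref{eq:gamma}, its $y$-invariant vanishes at $q_j$ for $j\leq i$ and at $\gamma_j$ for $j>i$. By uniqueness it is $\rho^{(i)}$ mod $p^{d+1}$, and \eqref{eq:ind} follows.

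Suppose that \eqref{eq:ind} holds at a break $i<m$. Let $i'$ be the next break and put $d'=d_{i'}$. By (c) and \eqref{eq:NY} there is $(a,x)\in\mathbb V$ with
\[
Y(a,x)_j=0\quad(j\leq i),\qquad x_j=\xi_j^{(d')}\quad(j>i).
\]
Let $J'\subset J_{q_i}$ be the closed normal subgroup of $\Gamma_F$ generated by $\tau_{q_i}^p$. It is killed by $f_{q_i}$ and $\phi_{q_i}$. For $r\geq1$ the element $\Ad\rho^{(i)}(\tau_{q_i}^{p^r})$ is trivial modulo $p^{d_i+r}$ but not modulo $p^{d_i+r+1}$. As $\gb$ is irreducible, $\Ad\rho^{(i)}(J')$ is therefore the whole congruence subgroup of level $p^{d_i+1}$ in $G^{\rm ad}(W)$. In view of \eqref{eq:ind}, we can thus multiply each $\gamma_j$ with $j>i$ by an element of $J'$ so that
\[
y(\rho^{(i)},\gamma_j)\equiv-p^{d'}Y(a,x)_j\pmod{p^{d'+1}}.
\]
This is the additional modification, and we make it before Step $i+1$. It disturbs no earlier condition. It is preserved by later steps, and inherited by $\sigma_{q_j}$, because it depends only on the restriction of $\gamma_j$ to $L(Q_{\leq i})$.

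After Step $i'$ the class $h=h(a,x)\in V_{Q_{\leq i'}}$ is defined. The $y$-invariant of $\exp(p^{d'}h)\rho^{(i)}$ mod $p^{d'+1}$ vanishes at $q_j$ for $j\leq i'$ and at $\gamma_j$ for $j>i'$. So this lift is $\rho^{(i')}$ mod $p^{d'+1}$. It agrees with $\rho^{(i)}$ modulo $p^{d_i+1}$, and its $x$-invariant at $q_j$ is $p^{d'}\xi_j$ for $i<j\leq i'$. This proves \eqref{eq:ind} at $i'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The conditions in (1) are necessary, because $Q$ has a proper auxiliary subset and $\rho^Q$ mod $p^d$ is a point of $R_S$. Their sufficiency is a case of (2).

For (2) take
\[
N=\begin{pmatrix}\one\one^t&0\\N'&I\end{pmatrix},
\]
where the upper left block has size $n+1$ and every row of $N'$ is $(1,0,\dots,0)$. The kernel consists of the vectors $(b,-b_1\one)$ with $\sum b_i=0$, so (a) holds. The image consists of the vectors whose first $n+1$ entries are equal. So (b) holds with $\xi=\one$ if $\rho_d$ lifts, and with $\xi=(2,1,\dots,1)$ if it does not. The submatrices in (c) are identity matrices. All diagonal entries of $N$ are $1$, so by Lemma \ref{lem:cong} the set given by Theorem \ref{thm:main} is a lowering set.

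For (3) we have $P=\emptyset$. Take $c=d$, and let all $\gamma_j$ be equal to one element $\gamma$ with $y(\rho^\emptyset,\gamma)\equiv p^d$ mod $p^{d+1}$. If $s(\gamma)\neq0$, put $M=s(\gamma)I$. Otherwise let $M$ be block diagonal, with blocks $\one\one^t-I$ of sizes $3$, $4$ or $5$. Perform Steps $1,\dots,m$. By \eqref{eq:coords} and \eqref{eq:var}, a subset $U\subset Q$ is auxiliary if and only if $M[U]$ is invertible, and then
\[
(x_q(\rho^U))_{q\in U}\equiv-p^dM[U]^{-1}\one\pmod{p^{d+1}}.
\]
As $p\geq5$, a block $\one\one^t-I$ of size $b\in\{2,3,4,5\}$ is invertible, and its inverse sends $\one$ to $\one/(b-1)$. The result follows on taking $U=Q$ and $U=Q\sm\{q\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Apply Theorem \ref{thm:B}(2) with $d=1$, the finite flat condition at $p$ and the minimal conditions elsewhere. Let $U$ be auxiliary. As in \cite[\S4]{FKR}, the level raising theorem of \cite{DT} gives a weight two newform of level $N(\rbar)\prod_{q\in U}q$ whose Galois representation is a point of $R_{S\cup U}^{U\text{-new}}=\Z_p$. That representation is therefore $\rho^U$. Take $U=Q$ and $U=Q\sm\{q_i\}$.
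\end{proof}

\subsection{Removing several primes}
Other matrices give larger families of congruences. Whenever $Q\sm U$ is auxiliary, Lemma \ref{lem:cong} determines the exact modulus of the congruence between $\rho^{Q\sm U}$ and $\rho^Q$.

\begin{cor}\label{cor:several}
Let $n,r\geq1$ and let $\rho_d$ be a $W_d$-point of $R_S$. There is an auxiliary set $Q$ of $n(r+1)$ primes, with all depths equal to $d$ and $\rho^Q\equiv\rho_d$ mod $p^d$, such that $Q\sm U$ is auxiliary whenever $|U|\leq r$.

If $|k|$ is large enough in terms of $n+r$, one can instead take $|Q|=n+r$, which is the least possible value. One can then also arrange that $\rho^{Q\sm U}$ has depth $d$ at every prime of $Q\sm U$ whenever $|U|<r$.
\end{cor}

\begin{proof}
Let $N$ be the sum of $n$ blocks $I-\Pi$, where $\Pi$ is the matrix of a cycle of length $r+1$. The proper principal minors of a block are all $1$, its kernel is spanned by $\one$, and its image consists of the vectors with sum zero. A vector in $(k^\times)^{r+1}$ can have any sum, so $\xi$ can be chosen to satisfy (b). This proves the first statement.

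For the second put $m=n+r$ and $N=N_1N_2$, where $N_1$ and $N_2$ are matrices of indeterminates of sizes $m\times r$ and $r\times m$. If $\rho_d$ lifts, put $\xi=N_1w$ with $w$ indeterminate. Otherwise let $\xi$ be indeterminate, and require one maximal minor of $(N_1\,|\,\xi)$ to be nonzero. In both cases require the following to be nonzero:
\begin{itemize}
\item $\det N[U]$, for $|U|\leq r$;
\item the minor of $(N\,|\,\xi)$ on the rows $U\cup\{j\}$, the columns $U$ and the last column, for $|U|<r$ and $j\notin U$.
\end{itemize}
These are nonzero polynomials whose number and degrees are bounded in terms of $m$. So for large $|k|$ they are simultaneously nonzero at some point over $k$. At that point $N$ has rank $r$ and any $r$ of its columns are independent, which gives (a). Condition (b) holds by construction. By \eqref{eq:var}, the reduction of $p^{-d}x_{q_j}(\rho^{Q\sm U})$ is $\xi_j-N_{j,U}N[U]^{-1}\xi_U$. Up to sign, this is the quotient of the second determinant by the first.
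\end{proof}

\begin{rem}
Some condition on $k$ is needed when $n\geq2$. If all $n$-element subsets of $Q$ are auxiliary, then any $n$ of the forms $y_q|_{\Sel}$ are independent. Restricting them to the common kernel of $n-2$ of them gives $|Q|-n+2\leq|k|+1$.
\end{rem}

\section{Ramification of the lowered lifts}\label{sec:ram}

We first show that $n+1$ primes cannot always suffice in Theorem \ref{thm:C}. We then add one prime to a lowering set of size $n+1$, in such a way that all the lowered lifts are perturbed by a very small amount.

\subsection{A lower bound}

\begin{lem}\label{lem:smooth}
\begin{enumerate}
\item If $R_S$ is formally smooth over $W$ and $U$ is auxiliary with $|U|=n$, then $\rho^U$ is unramified outside $S$.
\item If $R_S$ is not formally smooth, then for some $d$ it has a $W_d$-point which does not lift to $W_{d+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), $R_S$ has dimension $n+1$, so $R_S/(y_q:q\in U)$ has dimension at least one. It is a quotient of $R_{S\cup U}^{U\text{-new}}=W$, and hence equal to it.

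For (2), write $R_S=W[[t_1,\dots,t_n]]/I$. The lifts of a liftable $W_d$-point form a torsor under $\Sel$. If all points lift, then $R_S$ has $|k|^{n(d-1)}$ points over $W_d$ for each $d$, which is as many as the power series ring has. So $I$ vanishes on $(pW)^n$, and $I=0$.
\end{proof}

By (1), if $R_S$ is formally smooth and $n\geq1$, the number $n+2$ in Theorem \ref{thm:C} cannot be lowered. This happens for every $n$.

\begin{ex}\label{ex}
Take a semistable elliptic curve over $\Q$, and a supersingular prime $p>17$ for which its mod $p$ representation is surjective \cite{Elkies,Serre}. Let $F$ be a totally real field of odd degree $r\geq n$ in which $p$ is inert, and let $\rbar$ be the restriction of this representation to $\Gamma_F$. It is still surjective, since $F$ is unramified at $p$ and the conjugates of inertia at $p$ generate $GL_2(\F_p)$. The flat condition at $p$, which has relative dimension $r$, and the minimal conditions elsewhere are smooth and balanced \cite[\S2.4]{CHT}. After absorbing an auxiliary set into $S$, we may assume that their Selmer and dual Selmer groups vanish.

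At $p$ the representation is absolutely irreducible, since $r$ is odd, and inertia acts on $\gb$ by characters of order $1$ or $p+1$. So the local $H^0$ and $H^2$ of $\gb$ vanish, and the unrestricted local deformation ring is $W[[t_1,\dots,t_{3r}]]$. If we drop the condition at $p$, the dual Selmer group remains zero, and the global ring becomes a power series ring in $2r$ variables. It is a quotient of the local ring, because a tangent vector which is trivial at $p$ lies in the old Selmer group. Choose the coordinates so that this quotient is defined by $t_1=\dots=t_r=0$.

Now replace the flat condition by
\[
t_1=\dots=t_n=0,\qquad t_{r+n+1}=\dots=t_{3r}=0.
\]
This is again smooth of relative dimension $r$, so Assumption \ref{ass} holds. We get $R_S=W[[t_{r+1},\dots,t_{r+n}]]$.
\end{ex}

The local condition in this example is artificial. A natural example of excess dimension, due to Boxer and Calegari, is described in \cite[\S1.2]{FKR}.

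\subsection{Forcing ramification}

\begin{lem}\label{lem:force}
Let $U$ be auxiliary, let $e\geq1$, and let $v\in U$ be a prime at which $\rho^U$ has depth at least $e$. Put $\mc M=\rho^U(\mf g)/p^e$. There is a class $\theta\in H^1(\Gamma_{S\cup U},\mc M^*)$, with nonzero image in $H^1(\Gamma_{S\cup U},\gb^*)$, which has the following property.

Suppose that $q\notin U$ is nice, $U\cup\{q\}$ is auxiliary, $\theta|_{\Gamma_q}\neq0$, and $y_q(\rho^U)$ has finite valuation $D\geq e$. If $\rho^U$ has depth at least $D+e$ at $v$, then $\rho^{U\cup\{q\}}$ is ramified at $v$.
\end{lem}

\begin{proof}
For $w\in S\cup U$, let $\mc N_{w,e}\subset H^1(\Gamma_w,\mc M)$ consist of the classes $h$ with $\exp(\epsilon h)\rho^U\in\mc D_w(W_e[\epsilon])$. The Selmer group for these conditions is zero, because $R_{S\cup U}^{U\text{-new}}=W$. By Poitou--Tate duality, $H^1(\Gamma_{S\cup U},\mc M^*)$ therefore surjects onto the dual of $\bigoplus_w\mc N_{w,e}$. Choose $\theta$ which annihilates $\mc N_{w,e}$ for $w\neq v$ and satisfies $\langle h,\theta\rangle_v=x_v(h)$ for $h\in\mc N_{v,e}$. As $x_v$ takes the value $1$ on $\mc N_{v,e}$, the reduction of $\theta$ is nonzero.

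Let $q$ be as in the statement. By Lemma \ref{lem:cong}, $\rho^{U\cup\{q\}}$ has depth $D$ at $q$ and is congruent to $\rho^U$ modulo $p^D$. Since $D\geq e$, we can write
\[
\rho^{U\cup\{q\}}\equiv\exp(p^Dh)\rho^U\pmod{p^{D+e}}
\]
with $h\in H^1(\Gamma_{S\cup U\cup\{q\}},\mc M)$ and $x_q(h)$ a unit. Two $W_{D+e}$-points of the lifting ring of $\mc D_w$ which agree modulo $p^D$ differ by a derivation with values in $p^DW_{D+e}\cong W_e$. So $h|_{\Gamma_w}\in\mc N_{w,e}$ for all $w\in S\cup U$. Reciprocity and \eqref{eq:pair} now give $x_v(h)=-x_q(h)y_q(\theta)\neq0$. As $\rho^U$ mod $p^{D+e}$ is unramified at $v$, the lemma follows.
\end{proof}

The next lemma lets us change the values of dual classes while keeping everything else fixed.

\begin{lem}\label{lem:goursat}
Let $\Gamma^\circ\subset\Gamma_{K_\infty}$ be the common kernel of finitely many classes in $H^1(\Gamma_F,\gb)$ and of the adjoint representations of finitely many lifts of $\rbar$ to $W$. Let $H\subset\Gamma_{K_\infty}$ be closed and normal in $\Gamma_F$. Then any continuous $\Gamma_F$-equivariant surjection $H\to(\gb^*)^b$ remains surjective on $H\cap\Gamma^\circ$.
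\end{lem}

\begin{proof}
The congruence filtrations give a basis of open $\Gamma_F$-stable subgroups of $H/(H\cap\Gamma^\circ)$ whose graded pieces are sums of copies of $\gb$. By (F1), this group has no quotient isomorphic to $\gb^*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
Optimality was shown above. By Lemma \ref{lem:smooth} we can choose $d$ and a $W_d$-point $\rho_d$ of $R_S$ so that one of the following holds.
\begin{itemize}
\item Case (1): $\rho_d$ does not lift to $W_{d+1}$. Put $\xi=(2,1,\dots,1)\in k^{n+1}$.
\item Case (2): $R_S$ is formally smooth. Put $\xi=\one\in k^{n+1}$.
\end{itemize}
Choose $e>d$ with $p^{e-1}>n(n+1)|k|$, and put $c=(n^2+n+1)e$. Run the proof of Theorem \ref{thm:main} with this $c$, with $N=\one\one^t$ of size $n+1$, and with all depths equal to $d$. We get a generic lowering set $Q'=\{q_1,\dots,q_{n+1}\}$, and we keep the notation $P$, $B$, $M$ of that proof. Put $U_i=Q'\sm\{q_i\}$.

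The depths of $\rho^{U_i}$ at $v\in U_i$ take at most $n(n+1)$ values. So there is $D\in\{e,2e,\dots,c\}$ such that none of them lies in $[D,D+e)$. Call $(i,v)$ \emph{deep} if the depth is at least $D+e$ (possibly infinite). For each deep pair let $\theta_{i,v}$ be the class given by Lemma \ref{lem:force}, with values in $\mc M_i^*$, where $\mc M_i=\rho^{U_i}(\mf g)/p^e$.

\smallskip
\noindent\emph{A first choice of Frobenius.} Write $\rho^{U_i}\equiv\exp(p^dh_i)\rho^{Q'}$ mod $p^{d+1}$, with $h_i\in V_{Q'}$. By \eqref{eq:var}, and since $\im N=k\one$,
\[
y_{q_j}(h_i)=0\quad(j\neq i),\qquad x(h_i)=-\xi_i\one.
\]
Each $h_i$ is nonzero and $y$ is bijective on $V_{Q'}$, so the $h_i$ form a basis of $V_{Q'}$. Consider the image of $\Gamma_{K_\infty}$ in $G^{\rm ad}(W)^{n+2}$ under $\rho^{Q'},\rho^{U_1},\dots,\rho^{U_{n+1}}$. By (F3), applied to $\rho^{Q'}$ and the $h_i$, it contains the congruence subgroup of level $p^d$ modulo $p^{d+1}$. Taking $p$th powers, we see that it contains that whole subgroup. Starting from an element of $\Sigma$ at which $y(\rho_d,\cdot)$ vanishes, we therefore find $\gamma\in\Sigma$ with
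\begin{equation}\label{eq:ys}
y(\rho^{Q'},\gamma)\equiv p^d\bmod p^{d+1},\qquad y(\rho^{U_i},\gamma)=p^D,\qquad y(h_i,\gamma)=-1\qquad\text{for all }i.
\end{equation}
Given the second condition, the first and third are equivalent by \eqref{eq:var}, since $D>d$.

Let $\Gamma^\circ$ be the group of Lemma \ref{lem:goursat} for the classes $\omega_l,f_{q_i}$ and the lifts $\rho^{Q'},\rho^{U_i}$. The classes $\psi_l,\phi_{q_i}$ are linearly independent. By (F3) and that lemma, we can multiply $\gamma$ by an element of $\Gamma^\circ$ so that in addition
\begin{equation}\label{eq:dual}
y(\psi_l,\gamma)=-B_{1l},\qquad y(\phi_{q_i},\gamma)=-M_{i1}.
\end{equation}

\smallskip
\noindent\emph{A family of modifications.} Let $J=J_{q_1}\cdots J_{q_{n+1}}$. By \eqref{eq:onto}, the classes $f_{q_i},\phi_{q_i}$ map $J$ onto $(\gb\oplus\gb^*)^{n+1}$. We define a class $h_0\in\Sel$ and elements $g_z\in J$ for $z\in k$.

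In Case (1), put $h_0=h_1-2h_2$. Then $x(h_0)=0$ and $y(h_0,\gamma)=1$. By Lemma \ref{lem:goursat}, choose $g_z\in J\cap\Gamma^\circ$ with $y(\phi_{q_i},g_z)=-z\,y_{q_i}(h_0)$ for all $i$.

In Case (2), put $h_0=0$. Choose $g_z\in J$ with $y(f_{q_1},g_z)=z$ and $y(f_{q_2},g_z)=-z$, such that the other $y(f_{q_i},g_z)$ and all $y(\phi_{q_i},g_z)$ vanish.

In both cases $\Ad\rho^{U_i}(g_z)=1$ for all $i$, and $y(\cdot,g_z)$ vanishes on $V_{Q'}$. This is clear in Case (1). In Case (2) it follows from Lemma \ref{lem:smooth}(1) and from $V_{Q'}=\Sel\oplus\,k\sum_if_{q_i}$. Thus every $g_z\gamma$ satisfies \eqref{eq:ys}.

For a deep pair $(i,v)$, the coinvariants $\mc M_i^*/(\gamma-1)\mc M_i^*$ are isomorphic to $W_e$. Let $\vartheta_{i,v}$ be the composite of a cocycle representing $\theta_{i,v}$ with the projection to this quotient. On $\Gamma^\circ$ it is a homomorphism, and its image contains a unit by (F3) and Lemma \ref{lem:goursat}. For $g\in\Gamma^\circ$ we have
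\[
\vartheta_{i,v}(g_zg^p\gamma)=\vartheta_{i,v}(g_z)+p\,\vartheta_{i,v}(g)+\vartheta_{i,v}(\gamma).
\]
For fixed $(i,v,z)$, the $g$ for which this vanishes have Haar measure at most $p^{1-e}$ in $\Gamma^\circ$. There are at most $n(n+1)|k|$ such triples, so some $g$ makes all these values nonzero. Replace $\gamma$ by $g^p\gamma$. This affects none of the earlier conditions.

\smallskip
\noindent\emph{The last prime.} Since $J$ acts trivially on $L(\emptyset)$, we have $s(g_z\gamma)=s(\gamma)$ for all $z$. Choose $z$ such that
\[
w:=s(\gamma)+y(f_{q_1},\gamma)+z\notin\{0,\xi_1^{-1}\}.
\]
As $Q'$ is generic, we can choose $q\in\mc A(Q',g_z\gamma)$. Put $Q=Q'\cup\{q\}$ and $f=f_q+f_{q_1}+zh_0$. By \eqref{eq:rec}, \eqref{eq:dual} and the definition of $g_z$, the class $f$ is unramified at $P$, and in both cases
\[
y_{q_i}(f)=0,\qquad y_q(f)=w,\qquad x_{q_i}(f)=\delta_{i1},\qquad x_q(f)=1.
\]
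Thus $h_1,\dots,h_{n+1},f$ is a basis of $V_Q$, and $Q$ is auxiliary because $w\neq0$. By \eqref{eq:ys} and uniqueness, $\rho^Q\equiv\exp(-p^dw^{-1}f)\rho^{Q'}$ mod $p^{d+1}$. The reduction of $p^{-d}x(\rho^Q)$ is therefore
\[
(\xi_1-w^{-1},\ \xi_2,\ \dots,\ \xi_{n+1},\ -w^{-1}),
\]
so all depths of $Q$ equal $d$.

The set $Q\sm\{q\}=Q'$ is auxiliary, and its lift is ramified at all its primes. A Selmer class for $Q\sm\{q_i\}=U_i\cup\{q\}$ lies in the span of $f$ and $h_i$ and is killed by $x_{q_i}$ and $y_q$. The determinant of these two equations is
\[
\det\begin{pmatrix}\delta_{i1}&-\xi_i\\w&-1\end{pmatrix}=\xi_iw-\delta_{i1}\neq0,
\]
so $U_i\cup\{q\}$ is auxiliary. Since $c\geq D$, the element $y_q(\rho^{U_i})$ has valuation $D$. By Lemma \ref{lem:cong}, $\rho^{U_i\cup\{q\}}$ is ramified at $q$ and is congruent to $\rho^{U_i}$ modulo $p^D$. It is therefore ramified at each $v\in U_i$ for which $(i,v)$ is not deep. If $(i,v)$ is deep, then $\theta_{i,v}|_{\Gamma_q}\neq0$, because $\vartheta_{i,v}(g_z\gamma)\neq0$ and $c\geq2e-1$. So it is ramified at $v$ by Lemma \ref{lem:force}. \qed

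\section{The numerical coincidence}\label{sec:wiles}

We first record a presentation of $R_{S\cup Q}$, obtained by standard obstruction theory.

\begin{lem}\label{lem:pres}
If $Q=\{q_1,\dots,q_m\}$ is auxiliary, then
\[
R_{S\cup Q}\cong W[[Y_1,\dots,Y_m]]/(X_1Y_1,\dots,X_mY_m),
\]
where the power series $X_i$ and $Y_i$ map to the invariants $x_{q_i}$ and $y_{q_i}$ of the universal deformation.
\end{lem}

\begin{proof}
The quotient of $R=R_{S\cup Q}$ by the $y_{q_i}$ is $W$. So the map $\Lambda=W[[Y_1,\dots,Y_m]]\to R$ is surjective; let $I$ be its kernel. Choose $X_i\in\Lambda$ lifting $x_{q_i}$. By Lemma \ref{lem:local}, $I$ contains $I_0=(X_1Y_1,\dots,X_mY_m)$. Put $R'=\Lambda/(I_0+\mf m_\Lambda I)$, and let $\mf a$ be the kernel of $R'\to R$.

The universal deformation lifts to $R'$ locally. At $S$ this is smoothness, and at $q_i$ Lemma \ref{lem:local} gives a lift with invariants $X_i,Y_i$. The dual Selmer group for $Q$ vanishes, so by the Poitou--Tate sequence there is a global lift which differs from these local lifts by classes in $\mc N_v\otimes\mf a$, for $v\in S\cup Q$. It defines a section $R\to R'$, which sends $y_{q_i}$ to $Y_i$ by \eqref{eq:var}. This section is surjective, so $\mf a=0$, and $I=I_0$ by Nakayama's lemma.
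\end{proof}

In particular $\Phi_Q\cong\bigoplus_qW/p^{d_q}$ when the depths are finite (compare \cite[Theorem 3.1]{FKR}). Also $R_S=\Lambda/(X_1,\dots,X_m)$ has dimension at least one.

\begin{lem}\label{lem:dim}
Let $Q$ be any finite set of nice primes. Then $\dim R_{S\cup Q\cup\{q\}}=\dim R_{S\cup Q}$ for all nice primes $q$ outside a set of density zero.
\end{lem}

\begin{proof}
Put $R=R_{S\cup Q}$ and $R'=R_{S\cup Q\cup\{q\}}$. In $R'$ we have $x_qy_q=0$, and $R'/(x_q)=R$. Moreover $\dim R'/(y_q)\leq\dim R/(y_q)+1$. So it suffices that $y_q$ lie in no minimal prime of $R$. Since $\dim R\geq1$, each minimal prime is contained in a prime $\mf p$ with $\dim R/\mf p=1$. We show that $y_q\in\mf p$ only for a set of $q$ of density zero.

Let $\mc O$ be the normalization of $R/\mf p$, with uniformizer $\varpi$ and finite residue field $k'$, and let $\rho:\Gamma_F\to G(\mc O)$ be the resulting representation. The ring $R/\mf p$ has a quotient isomorphic to $W_2$ or $k[\epsilon]$, so $\Ad\rho(\Gamma_{K_\infty})$ is nontrivial by (F3). Let $\mf h_j\subset\gb\otimes_kk'$, $j\geq1$, be the graded pieces of its congruence filtration. They are $\Gamma_F$-stable, so by (F1) a nonzero $\mf h_j$ spans $\gb\otimes_kk'$ over $k'$. As $[\mf h_j,\mf h_j]\subset\mf h_{2j}$, infinitely many $\mf h_j$ are nonzero.

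Let $Z_j=\{\gamma\in\Sigma:y(\rho,\gamma)\equiv0\bmod\varpi^j\}$. This set is open, closed and stable under conjugation by $\Gamma_E$. If $\mf h_j\neq0$, choose $g\in\Gamma_{K_\infty}$ such that $\Ad\rho(g)\equiv1$ mod $\varpi^j$ and its image in $\mf h_j$ is not killed by $\lambda$. The computation giving \eqref{eq:var} shows that $gZ_{j+1}\subset Z_j\sm Z_{j+1}$. So $Z_{j+1}$ has at most half the Haar measure of $Z_j$. The measures of the $Z_j$ therefore tend to zero, and Chebotarev's theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
In the proofs of Theorems \ref{thm:B} and \ref{thm:C}, each prime is chosen freely, apart from finitely many exceptions, in a set of positive upper density determined by the earlier choices. By Lemma \ref{lem:dim} we can thus ensure that $\dim R_{S\cup Q}=\dim R_S$. If this dimension is one, then $R_{S\cup Q}$ is a complete intersection by Lemma \ref{lem:pres}. An augmented complete intersection of dimension one with finite cotangent module satisfies \eqref{eq:wiles} \cite[Proposition A.1]{FKR}.

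Otherwise $\dim R_{S\cup Q}\geq\dim R_S\geq2$ for every $Q$, and \eqref{eq:wiles} fails by Proposition \ref{prop:app} below. The first case occurs whenever $n=0$, and the second occurs in Example \ref{ex}.
\end{proof}

\appendix
\section{The numerical equality forces dimension one}\label{sec:app}

Let $A$ be a complete Noetherian local ring with a surjection $\pi:A\to\mc O$ onto a discrete valuation ring. Assume that $\Phi=\ker\pi/(\ker\pi)^2$ has finite length, and put $\eta=\pi(\Ann(\ker\pi))$. Question A.2 of \cite{FKR} asks whether $A$ must have dimension one if $\Phi$ and $\mc O/\eta$ have the same length, with no hypothesis on the depth of $A$. We show that it must. This also answers Question A.3 there, since a one-dimensional quotient of $\mc O[[Y_1,\dots,Y_m]]$ by $m$ elements is a complete intersection.

The proof adapts the order ideal argument of Evans and Griffith \cite{EG}, as applied to Koszul complexes by Bruns \cite{Bruns} and Dutta \cite{Dutta}. In our situation a normalization can replace their big Cohen--Macaulay modules.

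\begin{prop}\label{prop:app}
If $\dim A\geq2$, then $\operatorname{length}(\mc O/\eta)<\operatorname{length}(\Phi)$.
\end{prop}

\begin{proof}
Write $A=\Lambda/I$, with $(\Lambda,\mf m)$ complete and regular of dimension $m+1$. The kernel $\mf p$ of $\Lambda\to\mc O$ is generated by part $Y_1,\dots,Y_m$ of a regular system of parameters. Choose $f_1,\dots,f_m\in I$ whose images form a basis of the image of $I$ in $\mf p/\mf p^2\cong\mc O^m$. Write $f_i=\sum c_{ij}Y_j$, and let $\delta\in\mc O$ be the image of $\det(c_{ij})$. The length of $\Phi$ is the valuation of $\delta$.

Let $F_\bullet$ be the minimal free resolution of $A$ over $\Lambda$. Lift the maps $\Lambda/(f)\to A\to\mc O$ to maps of complexes
\[
K_\bullet(f)\longrightarrow F_\bullet\longrightarrow K_\bullet(Y),
\]
where $K_\bullet$ denotes the Koszul complex. Let $u\in F_m$ be the image of the generator of $K_m(f)$. Then $\partial u\in IF_{m-1}$.

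We claim that $u\in\mf mF_m$. Let $B$ be the normalization of a two-dimensional quotient domain of $A$. It is a finite $\Lambda$-module of depth two, so it has projective dimension $m-1$. Hence $H_m(F_\bullet\otimes B)=\Tor_m^\Lambda(A,B)=0$. As $IB=0$, the element $u\otimes1$ is a cycle, and so it is a boundary. By minimality it lies in $\mf m(F_m\otimes B)$. Since $B\neq\mf mB$, no coordinate of $u$ is a unit, which proves the claim.

Let $\varphi:F_m\otimes\mc O\to K_m(Y)\otimes\mc O=\mc O$ be the induced map. The image of the cycles under $\varphi$ is the image of $\Tor_m^\Lambda(A,\mc O)\to\Tor_m^\Lambda(\mc O,\mc O)$. Resolving the second variable by $K_\bullet(Y)$ identifies this map with $\pi:\Ann_A(\ker\pi)\to\mc O$, so that image is $\eta$. The composite $K_\bullet(f)\to K_\bullet(Y)$ is homotopic to the map given by the exterior powers of $(c_{ij})$, and both Koszul differentials vanish modulo $\mf p$. Hence $\varphi(u\otimes1)=\delta$.

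By the claim, $u\otimes1=\varpi u'$ in $F_m\otimes\mc O$, where $\varpi$ is a uniformizer. The element $u'$ is a cycle, because $u\otimes1$ is a cycle and $F_{m-1}\otimes\mc O$ is torsion free. Therefore $\delta\in\varpi\eta$.
\end{proof}

\end{document}
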